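\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{axi}[thm]{Axiom}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Universal MSR Codes of Unbounded Length]
{Universal Minimum Storage Regenerating Codes\\ of Unbounded Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 94B27; Secondary 15A69}

\begin{document}

\begin{abstract}
A minimum storage regenerating (MSR) code spreads $k\alpha$ symbols over $n$
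nodes so that any $k$ nodes recover the file and repair meets the cut-set bound.
The multilinear codes of Duursma and Wang have a sub-packetization level $\alpha$
that does not depend on $n$, but they are tuned to one failure and one number of
helpers. The known codes that are optimal for every number of failures and helpers
have $\alpha$ at least exponential in $n$.

We show that one code can have both properties, and we determine the order of
$\log\alpha$. For all $k$ and $r$ there is an $\alpha=2^{O(k+r)}$ such that, for
every $n$ and every finite field with at least $n$ elements, a single MDS code
repairs any $c$ nodes from any $d$ helpers at the cut-set bound whenever
$c+d\le k+r$. Every such code has $\alpha=2^{\Omega(k+r)}$. The construction rests
on parity checks that act on a tensor product of exterior powers and refer to no
particular node.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

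A storage system does not know in advance how many nodes it will lose at once, how
many survivors will be able to help, or how large it will grow. A regenerating code
\cite{DGWWR10} usually fixes all three numbers, and its node size depends on them.
This paper asks how large a node must be if none of them is fixed. We begin with
the repair requirement.

\begin{dfn}\label{dfn:optimal}
An \emph{$(n,k,\alpha)$-MDS code} over a field $\F$ stores a file of $M=k\alpha$
symbols on $n$ nodes. Each node holds $\alpha$ linear combinations of the file
symbols, and any $k$ nodes determine the file. The number $\alpha$ is the
\emph{sub-packetization level}.

Let $c\ge1$, $d\ge k$ and $c+d\le n$. The code is \emph{$(c,d)$-optimal} if, for
every set $\cF$ of $c$ failing nodes, each other node can send
\[
  \beta=\frac{c\,\alpha}{d-k+c}
\]
linear combinations of its content in such a way that any $d$ of these messages
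determine the contents of all nodes in $\cF$. A message may depend on its sender,
on $\cF$ and on $d$, but not on who else is helping.
\end{dfn}

This $\beta$ is the cut-set bound for centralized repair, so it cannot be lowered
\cite{DGWWR10,CJMRS13}. A $(1,d)$-optimal code is an $(n,k,d,\alpha)$-MSR code.
Every MDS code is $(c,k)$-optimal.

Two lines of work have tried to loosen the dependence on $n$, $c$ and $d$.

The first makes $\alpha$ \emph{independent of the length $n$}. It starts with the
product-matrix code for $d\ge2k-2$ \cite{RSK11}. Cascade codes reach every $d$ with
$\alpha=(d-k+1)^k$ \cite{EM20,DLW21}. Duursma and Wang \cite{DW20} recast the
product-matrix code in multilinear algebra and obtained the much smaller
$\alpha=\binom{k-1}{t-1}$ for $d=t(k-1)/(t-1)$. Their Atrahasis codes need a
certain determinant to be nonzero. They checked this by computer for small
$\alpha$, and it has since been proved for $t=3,4$ \cite{WML26}. Each of these
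codes is built for one failure and one value of $d$. The appendix of \cite{DW20}
tries two failures at $t=3$ and reaches a total bandwidth of $3k^2-12k+12$, while
the cut-set bound is $3k^2-15k+O(1)$. Optimal repair with several values of $d$
\cite{MMK18}, or of several nodes \cite{ZW19,ZZ20}, has been obtained with a
length-independent $\alpha$ in the low-rate range of the product-matrix code, where
$c+d$ is about $2k$ or more.

The second line makes one code optimal for \emph{all pairs $(c,d)$ at once}. Ye and
Barg \cite{YB17a} achieved this with $\alpha=\lcm(1,\dots,n-k)^n$. Later papers
lower $\alpha$ for various families of pairs \cite{LLT23,LGWZ23,Zha24}, but $n$
stays in the exponent.

To combine the two lines we need one more parameter. A $(1,k+s-1)$-optimal code has
$s\mid\alpha$. So if $\alpha$ is to stay bounded as $n$ grows, the number of nodes
that take part in a single repair has to be capped.

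\begin{dfn}\label{dfn:universal}
Let $n\ge k+r$. An $(n,k,\alpha)$-MDS code is \emph{$r$-universal} if it is
$(c,d)$-optimal for all $c\ge1$ and $d\ge k$ with $c+d\le k+r$.
\end{dfn}

For $r=n-k$ this is the repair property of Ye and Barg. For larger $n$, the failing
nodes and the helpers are still arbitrary among all $n$ nodes. We know of no
published construction, for general $k$ and $r$, that bounds the sub-packetization
of $r$-universal codes by any function of $k$ and $r$ alone. The obstruction on the
other side is the following.

\begin{thm}[{\cite[Theorem~1]{AG21}}]\label{thm:AG}
If $s\ge2$, a $(1,k+s-1)$-optimal $(k+s,k,\alpha)$-MDS code has
$\alpha\ge\bigl(s^2/(s^2-s+1)\bigr)^{(k-1)/2}$.
\end{thm}

We prove that the best $\log\alpha$ has order $k+r$ at every length.

\begin{thm}[main theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. For all $k\ge1$ and
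$r\ge2$ there is an integer
\[
  \alpha\le2^{C(k+r)}
\]
such that, for every $n\ge k+r$ and every finite field $\F$ with at least $n$
elements, an $r$-universal $(n,k,\alpha)$-MDS code over $\F$ exists. Conversely,
every $r$-universal code has $\alpha\ge2^{(k+r-2)/6}$.
\end{thm}

At high rate ($r\le k$), then, unbounded length, every repair degree and every
failure count together cost only a constant factor in the exponent, compared with
repairing one node of a code of length $k+2$. We call the construction the
\emph{exchange code}, after the operators that define its parity checks. It becomes
smaller when fewer scenarios are required.

\begin{thm}[fewer scenarios]\label{thm:fewer}
In each case below there is an $\alpha$ of the stated size such that, for every
$n\ge k+r$ and every finite field with at least $n$ elements, an
$(n,k,\alpha)$-MDS code with the stated property exists.
\begin{enumerate}
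\item[(a)] Let $2\le\sigma\le r$. The code is $(c,d)$-optimal for all pairs with
$d-k+1\ge\sigma$ and $c+d\le k+r$, and
\[
  \log\alpha=O\Bigl(\frac k\sigma\log\sigma+r\log^2\Bigl(2+\frac kr\Bigr)\Bigr).
\]
\item[(b)] Let $c\ge1$, $d>k$ and $r=c+d-k$. The code is $(c,d)$-optimal, and
\[
  \log\alpha=O\Bigl(\sum_{s=d-k+1}^{d-k+c}\Bigl\lceil\frac{c+d}s\Bigr\rceil\log s\Bigr).
\]
In particular, for fixed $c$ and $\varepsilon>0$, the level $\alpha$ is polynomial
in $d$ whenever $d\ge(1+\varepsilon)k$.
\end{enumerate}
\end{thm}

The first term in (a) is the order of $\log\alpha$ for the Atrahasis code of the
single degree $d=k+\sigma-1$. Part (b) covers the two-failure problem from the
appendix of \cite{DW20}: the cut-set bound is met exactly, at every length, with
$\alpha$ polynomial in $k$.

\subsection{Constructions compared}

Table~\ref{tab:compare} lists the closest constructions. We borrow several ideas
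from them. Treating the file as a functional and a node as a restriction of it
comes from \cite{DW20}, and \cite{DLW21} imposes parity checks on such a
functional. Repairing failures one after another, and using a product structure to
make the downloads overlap, is the method of \cite{YB17a}. An exchange is a
basis-free relative of the coupling in \cite{YB17b,SVK16}. Raising a rank by giving
variables matrix values is the blow-up technique of noncommutative rank
\cite{IQS17,DM17}; the case we need is proved below.

\begin{table}[ht]
\caption{Scenarios that one code repairs at the cut-set bound.
Here $s=d-k+1$ and $L_z=\lcm(1,\dots,z)$.}\label{tab:compare}
\centering\small
\begin{tabular}{lllc}
\toprule
code & scenarios & $\alpha$ & free of $n$\\
\midrule
product-matrix \cite{RSK11} & $c=1$, one $d\ge2k-2$ & $s$ & yes\\
cascade \cite{EM20} & $c=1$, one $d$ & $s^k$ & yes\\
Atrahasis \cite{DW20,WML26} & $c=1$, one $d$ & $\binom{k-1}{t-1}$ & yes\\
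Li--Wang--Hu--Ye \cite{LWHY24} & $c=1$, one $d$ & $s^{\lceil n/(s+1)\rceil}$ & no\\
Ye--Barg \cite{YB17a} & all $(c,d)$ & $L_{n-k}^{\,n}$ & no\\
Zhang \cite{Zha24} & all $(c,d)$ with $c\mid d-k$ & $L_{n-k}(n-k)^n$ & no\\
exchange & all $(c,d)$ with $c+d\le k+r$ & $2^{O(k+r)}$ & yes\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Schedules reduce the problem to arithmetic}

Put $m=k+r$ for the rest of the paper. The code is assembled from exterior powers,
each of which is described by three numbers.

\begin{dfn}\label{dfn:schedule}
A \emph{register} is a triple of positive integers $(N,t,J)$ with $N\ge mJ$ and
$t<N$, and with $t=1$ or $J=1$. For $0\le y\le N$ put
\[
  \theta(y)=\binom{N-y}{t}\Big/\binom Nt.
\]
Fix a nonempty finite list of registers $(N_a,t_a,J_a)$. Let $d>k$ and $c+d\le m$.
A \emph{schedule} for $(c,d)$ is an array of integers $y_{a,i}$ such that
$y_{a,0}=0$ and, for $1\le i\le c$,
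\begin{equation}\label{eq:schedule}
  0\le y_{a,i}-y_{a,i-1}\le J_a\quad\text{for all }a,
  \qquad\qquad
  \prod_a\theta_a(y_{a,i})=\frac{d-k}{d-k+i}.
\end{equation}
\end{dfn}

The length $n$ does not occur in this definition. All the coding theory is in the
next theorem.

\begin{thm}[from schedules to codes]\label{thm:primitive}
Fix a list of registers, and put
\[
  D=\prod_a\binom{N_a}{t_a},\qquad e=2m+\lceil\log_2(r^2D^3)\rceil.
\]
For every $n\ge m$ and every finite field with at least $n$ elements, there is an
$(n,k,eD^3)$-MDS code that is $(c,d)$-optimal for every pair that has a schedule.
\end{thm}

Since $D\ge m$, this code has $\log\alpha=O(\log D)$. It then remains to find
registers that have many schedules and a small $D$.

\subsection{Organization}

Section~\ref{sec:algebra} defines exchanges, and Section~\ref{sec:bridge} shows on
a small case why they are useful. Section~\ref{sec:code} specifies the code under
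an axiom on its checks. Section~\ref{sec:checks} shows that the axiom can be met,
which proves Theorem~\ref{thm:primitive}. Section~\ref{sec:registers} chooses the
registers and proves Theorems~\ref{thm:main} and~\ref{thm:fewer}.
Appendix~\ref{app:errors} treats helpers that send wrong data.

\section{Algebra Background}\label{sec:algebra}

Let $\K$ be a field and $W=\K^m$. Register $a$ is given the $N_a$-dimensional space
\[
  E_a=W^{\oplus J_a}\oplus\K^{N_a-mJ_a}.
\]
For $w\in W$ and $1\le j\le J_a$, write $w^{(j)}\in E_a$ for the copy of $w$ in the
$j$th summand, and let $\pi_j\colon E_a\to W$ be the projection onto that summand.
Put
\[
  P=\bigotimes_a\Lambda^{t_a}E_a,\qquad\dim P=D.
\]

\subsection{Insertions and exchanges}

For $w\in W$, the \emph{insertion} of $w$ is the map $P\to W\otimes P$ given by
$v\mapsto w\otimes v$.

For a register $a$, an index $j\le J_a$ and a vector $\nu\in E_a$, consider
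\begin{equation}\label{eq:exchange}
  v_1\wedge\dots\wedge v_{t_a}\longmapsto
  \sum_{l=1}^{t_a}(-1)^{l-1}\,\pi_j(v_l)\otimes
  \bigl(\nu\wedge v_1\wedge\dots\wedge\widehat{v_l}\wedge\dots\wedge v_{t_a}\bigr),
\end{equation}
where the hat marks an omitted vector. The right side is multilinear and
alternating, so \eqref{eq:exchange} defines a linear map
$\Lambda^{t_a}E_a\to W\otimes\Lambda^{t_a}E_a$. Apply it to the $a$th factor of $P$,
leave the other factors alone, and move $W$ to the front. The resulting map
$\chi_{a,j,\nu}\colon P\to W\otimes P$ is an \emph{exchange}. It takes one vector
out of a register and puts $\nu$ in its place.

Let $\mathcal E\subseteq\Hom(P,W\otimes P)$ be the span of all insertions and
exchanges. No basis of $W$ was used to define $\mathcal E$. We may therefore study
each repair in a basis made of the nodes involved in it.

\subsection{Modes and states}

A basis $\cB$ of $W$ gives a basis of $E_a$. It consists of the vectors $b^{(j)}$
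with $b\in\cB$ and $j\le J_a$, and the standard basis of the last summand. We call
these basis vectors \emph{modes}, and say that $b^{(j)}$ \emph{belongs to} $b$.

A \emph{state} is a tuple $\omega=(\omega_a)_a$ in which $\omega_a$ is a set of
$t_a$ modes of $E_a$. After ordering the modes, the set $\Omega$ of states is a
basis of $P$. If $\nu$ is a mode, then \eqref{eq:exchange} reads
\begin{equation}\label{eq:onstates}
  \chi_{a,j,\nu}(\omega)=\sum_{b\in\cB\,:\,b^{(j)}\in\omega_a}
  \pm\,b\otimes\omega[b^{(j)}\to\nu].
\end{equation}
Here $\omega[\mu\to\nu]$ is $\omega$ with the mode $\mu$ replaced by $\nu$, and is
zero if that repeats a mode.

\section{A Bridge to the General Code}\label{sec:bridge}

This section is for orientation and is not used in the proofs. Take $k=r=3$, so
that $m=6$, and take $P=\Lambda^3W\otimes\Lambda^2W$, of dimension $300$. Choose
$\Phi_1,\Phi_2,\Phi_3\in\mathcal E$. Let the file be a functional on $W\otimes P$
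that vanishes on their images. Node $h$ has a vector $w_h\in W$ and stores the
restriction to $w_h\otimes P$.

Suppose node $f$ fails, and put $H=(w_f\wedge\Lambda^2W)\otimes\Lambda^2W$, of
dimension $150$. An exchange applied to $H$ either leaves $w_f$ in the first
register or carries it to the front. Hence each $\Phi_u$ maps $H$ into
\[
  T=W\otimes H+w_f\otimes P,\qquad\dim T=5\cdot150+300=1050.
\]
This holds for every vector $w_f$, so the number of nodes plays no role. The space
$T$ contains the lost content. The checks give $3\cdot150$ equations on $T$, and
four helpers who send their restrictions to $w_h\otimes H$ give $4\cdot150$ more.
The count is exactly right for $(c,d)=(1,4)$.

The second register can be used in the same way. With
$H'=\Lambda^3W\otimes(w_g\wedge W)$, of dimension $100$, the count is right for
repairing node $g$ from five helpers. The two registers are separate tensor
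factors, so $H+H'$ has dimension $200$. This is the cut-set value for
$(c,d)=(2,4)$.

Two problems remain. First, the equations must be independent, and with scalar
coefficients they need not be. With a single register $\Lambda^tW$, for instance,
the checks insert $r$ vectors, and these cannot generate
$\Lambda^t(W/\langle w_f\rangle)$ when $k>t$. We will use matrix coefficients.
Second, one register for each degree makes $\log D$ of order $m\log^2r$. We will
let all degrees share their registers.

\section{The Exchange Code}\label{sec:code}

Fix a list of registers, and one schedule for each pair $(c,d)$ that has one. This
section works over a field $\K$ with at least $n$ elements.

\subsection{File format and \texorpdfstring{$M$}{M}}

Let $U=\K^{D^2}$ and $V=P\otimes U$. A \emph{check} is an element of
$\mathcal E\otimes\End(U)$, viewed as a linear map $V\to W\otimes V$. Choose $r$
checks $\Phi_1,\dots,\Phi_r$ and put $\cR=\Phi_1(V)+\dots+\Phi_r(V)$. A file is a
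linear functional
\[
  \phi\colon W\otimes V\to\K\quad\text{that vanishes on }\cR.
  \tag{file format}
\]
Proposition~\ref{pro:download} will show that $M=kD^3$.

\subsection{Node configuration and \texorpdfstring{$\alpha$}{alpha}}

Choose distinct $x_1,\dots,x_n\in\K$ and put $w_h=(1,x_h,\dots,x_h^{m-1})\in W$.
Any $m$ of these vectors are independent. For a set $\mathcal A$ of nodes, let
$W_{\mathcal A}$ be the span of their vectors. Node $h$ stores
\[
  \phi|_{w_h\otimes V},\tag{node content}
\]
which takes $\dim V=D^3$ symbols.

To state what the checks must satisfy, we need the subspaces used in repair. Let
$(c,d)$ have a schedule and let $\cF=\{f_1<\dots<f_c\}$. At \emph{step} $i$ we
\emph{mark}, in each register $a$, the vectors
\[
  w_{f_i}^{(j)},\qquad1\le j\le y_{a,i}-y_{a,i-1}.
\]
Let $H_i\subseteq P$ be spanned by all products in which some register has, as a
wedge factor, a vector marked at a step $\le i$. Then
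$0=H_0\subseteq H_1\subseteq\dots\subseteq H_c$, and these spaces depend only on
$\cF$ and $d$.

In any basis of $W$ that contains $w_{f_1},\dots,w_{f_i}$, the vectors marked up to
step $i$ are modes. The space $H_i$ is then spanned by the set $S_i$ of states that
contain at least one of them. Register $a$ has $y_{a,i}$ such modes, so
\eqref{eq:schedule} gives
\begin{equation}\label{eq:dimH}
  \dim H_i=|S_i|=D\Bigl(1-\prod_a\theta_a(y_{a,i})\Bigr)=\frac{i\,D}{d-k+i}.
\end{equation}
For a set $\cH$ of $d$ nodes disjoint from $\cF$, put
\begin{align*}
  T_i&=W\otimes H_i\otimes U+W_{\{f_1,\dots,f_i\}}\otimes V,\\
  K_i&=W_{\cH}\otimes H_i\otimes U+W_{\{f_1,\dots,f_{i-1}\}}\otimes V\ \subseteq\ T_i.
\end{align*}

\begin{lem}[alignment]\label{lem:align}
Every check maps $H_i\otimes U$ into $T_i$.
\end{lem}

\begin{proof}
This is clear for insertions. For exchanges, take a basis containing
$w_{f_1},\dots,w_{f_i}$. By linearity we may assume that $\nu$ is a mode. Let
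$\omega\in S_i$ and consider one term of \eqref{eq:onstates}. If $b$ is among
$w_{f_1},\dots,w_{f_i}$, the term lies in $W_{\{f_1,\dots,f_i\}}\otimes P$.
Otherwise the removed mode $b^{(j)}$ is not marked up to step $i$. The new state
then still contains a marked mode, and the term lies in $W\otimes H_i$. The
coefficient in $\End(U)$ does not affect either conclusion.
\end{proof}

\begin{axi}\label{axi:checks}
The checks satisfy the following two conditions, in which the maps are induced by
$(v_1,\dots,v_r)\mapsto\sum_u\Phi_u(v_u)$.
\begin{itemize}
\item[(A1)] For every set $\cK$ of $k$ nodes, the map
$V^{\oplus r}\to(W/W_{\cK})\otimes V$ is bijective.
\item[(A2)] For every scheduled pair $(c,d)$, all $\cF$ and $\cH$ as above, and
every $i\le c$, the map $(H_i\otimes U)^{\oplus r}\to T_i/K_i$ is surjective.
\end{itemize}
\end{axi}

\subsection{Downloading scheme}

\begin{pro}\label{pro:download}
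Under (A1), the code is an $(n,k,D^3)$-MDS code.
\end{pro}

\begin{proof}
Condition (A1) gives $W\otimes V=\cR\oplus(W_{\cK}\otimes V)$. So functionals that
vanish on $\cR$ correspond bijectively to functionals on
$W_{\cK}\otimes V=\bigoplus_{h\in\cK}w_h\otimes V$.
\end{proof}

\subsection{Repairing scheme and \texorpdfstring{$\beta$}{beta}}

When the nodes in $\cF$ fail, helper $h$ sends
\[
  \phi|_{w_h\otimes H_c\otimes U}.\tag{help message}
\]
This is part of its content, and it does not depend on $\cH$. By \eqref{eq:dimH} it
takes $cD^3/(d-k+c)$ symbols, which is the cut-set value.

\begin{pro}\label{pro:repair}
Under (A2), any $d$ help messages determine the contents of all nodes in $\cF$.
\end{pro}

\begin{proof}
Suppose that $f_1,\dots,f_{i-1}$ have been repaired. Since $H_i\subseteq H_c$,
their contents and the help messages determine $\phi$ on $K_i$. By (A2) we have
$T_i\subseteq K_i+\cR$, and $\phi$ vanishes on $\cR$. So $\phi$ is determined on
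$T_i$, which contains $w_{f_i}\otimes V$. Induct on $i$.
\end{proof}

\section{Check Selection and Field Size}\label{sec:checks}

We first show that each single instance of (A2) holds for some choice of checks.
In Sections~\ref{sec:match} and~\ref{sec:matrix} we fix $\cF$, $\cH$ and $i$, and
write
\[
  f=f_i,\qquad s=d-k+i.
\]
Note that $2\le s\le r$. The $d+i$ vectors $w_h$ $(h\in\cH)$ and
$w_{f_1},\dots,w_{f_i}$ are independent. Extend them to a basis $\cB$ of $W$ by
vectors $b_1,\dots,b_{r-s}$. Modes and states refer to this basis. A \emph{move}
changes a state in one register only, by replacing a mode that belongs to $w_f$
with a mode that the state does not contain.

\subsection{A matching on states}\label{sec:match}

\begin{lem}\label{lem:match}
There is a map $\psi\colon\Omega\to S_i$, with all fibers of size at most $s$, such
that every state $\omega$ either equals $\psi(\omega)$ or arises from
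$\psi(\omega)$ by one move.
\end{lem}

\begin{proof}
Send each state of $S_{i-1}$ to itself. It remains to map
$G=\Omega\setminus S_{i-1}$ to $G'=S_i\setminus S_{i-1}$.

We have $G=\prod_aG_a$, where $G_a$ consists of the $t_a$-sets that avoid the modes
marked before step $i$. Let $A_a\subseteq G_a$ consist of the sets that contain a
mode marked at step $i$, and put $p_a=|A_a|/|G_a|$. Then $G'$ consists of the
$\omega\in G$ with $\omega_a\in A_a$ for some $a$. By \eqref{eq:schedule},
\[
  \prod_a(1-p_a)=1-\frac1s.
\]
Hence every $p_a<1$, and $|G|=s|G'|$. Number the registers with $p_a>0$ as
$1,\dots,\rho$. The other registers will not be changed.

Since $t_a=1$ or $J_a=1$, a member of $A_a$ contains exactly one newly marked mode.
Join it to every member of $G_a\setminus A_a$ that arises by replacing this mode.
For $t_a=1$ the resulting bipartite graph is complete. For $J_a=1$ the degrees are
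$N_a-y_{a,i}-t_a+1\ge1$ on the side of $A_a$ and $t_a$ on the other side. In both
cases, a uniformly random neighbor of a uniformly random member of
$G_a\setminus A_a$ is uniform on $A_a$.

For $0\le a\le\rho$ put
\[
  g_a=s\Bigl(1-\prod_{a'>a}(1-p_{a'})\Bigr).
\]
Then $1=g_0\ge g_1\ge\dots\ge g_\rho=0$, and
$g_{a-1}-g_a=s\,p_a\prod_{a'>a}(1-p_{a'})$.

Define the \emph{index} of $\omega\in G$ to be the least $a$ with
$\omega_a\in A_a$, or $\rho+1$ if there is none. Draw $\omega$ uniformly from $G$,
let $l$ be its index, and form $\omega^*$ by choosing one of the following
alternatives.
\begin{itemize}
\item With probability $g_{l-1}$, put $\omega^*=\omega$.
\item For each $a<l$, with probability $g_{a-1}-g_a$, replace $\omega_a$ by a
uniformly random neighbor.
\end{itemize}
These probabilities sum to $g_0=1$. Since $g_\rho=0$, we always have
$\omega^*\in G'$. Moreover $\omega$ equals $\omega^*$ or arises from it by one
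move.

A given state of index $a\le\rho$ occurs as $\omega^*$ either by being kept or by a
change in register $a$. Its probability, multiplied by $|G|$, is therefore
\[
  g_{a-1}+(g_{a-1}-g_a)\frac{1-p_a}{p_a}
  =s\Bigl(1-\prod_{a'\ge a}(1-p_{a'})\Bigr)+s\prod_{a'\ge a}(1-p_{a'})=s.
\]
So $\omega^*$ is uniform on $G'$.

For $X\subseteq G$, let $X^*$ be the set of states of $G'$ that equal a state of
$X$ or reach one by a move. The event $\omega\in X$ implies $\omega^*\in X^*$.
Hence $|X|/|G|\le|X^*|/|G'|$, that is, $|X|\le s|X^*|$. Hall's theorem, applied
with $s$ copies of each state of $G'$, gives $\psi$.
\end{proof}

\subsection{Matrix coefficients separate the states}\label{sec:matrix}

A matching makes a determinant nonzero when the entries are independent variables.
An exchange, however, uses one coefficient for many states. The factor $U$ removes
this difficulty. Let $\Gamma=\mathbb Z/D^2\mathbb Z$, and index a basis
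$(\epsilon_z)$ of $U$ by $z\in\Gamma$.

\begin{lem}\label{lem:weights}
The modes of all registers can be given weights in $\Gamma$ so that the total
weight $\wt(\omega)$ of a state determines the state.
\end{lem}

\begin{proof}
Choose the weights independently and uniformly. Two distinct states differ in some
mode, so their weights agree with probability $1/D^2$. There are fewer than $D^2$
pairs of states.
\end{proof}

\begin{pro}\label{pro:generic}
Over some extension field of $\K$ there are checks for which the map
$(H_i\otimes U)^{\oplus r}\to T_i/K_i$ is surjective.
\end{pro}

\begin{proof}
The basis $\cB$ gives an identification
\begin{equation}\label{eq:quotient}
  T_i/K_i=(w_f\otimes V)\oplus\bigoplus_{u=1}^{r-s}(b_u\otimes H_i\otimes U).
\end{equation}
For $u\le r-s$, let $\Phi_{s+u}$ be the insertion of $b_u$, tensored with the
identity of $U$. These checks cover the last $r-s$ summands. So it suffices to
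choose $\Phi_1,\dots,\Phi_s$ whose $w_f$-components together map
$(H_i\otimes U)^{\oplus s}$ onto $V$.

Let $\kappa$ range over the symbol $\varnothing$ and over the pairs $(\mu,\nu)$ of
distinct modes of one register such that $\mu$ belongs to $w_f$. Let
$B_\varnothing$ be the identity of $P$, which is the $w_f$-component of the
insertion of $w_f$. For $\mu=w_f^{(j)}$ in register $a$, let $B_{(\mu,\nu)}$ be the
$w_f$-component of $\chi_{a,j,\nu}$. By \eqref{eq:onstates}, it sends $\omega$ to
$\pm\omega[\mu\to\nu]$ if $\omega$ contains $\mu$, and to zero otherwise. Thus any
operator $\sum_\kappa B_\kappa\otimes X_\kappa$ with $X_\kappa\in\End(U)$ is the
$w_f$-component of a check.

Take the weights of Lemma~\ref{lem:weights}, and put $\wt(\varnothing)=0$ and
$\wt(\mu,\nu)=\wt(\nu)-\wt(\mu)$. Adjoin independent indeterminates
$\xi_{u,\kappa,z}$ to $\K$. For $u\le s$, let $\Phi_u$ have the $w_f$-component
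$\sum_\kappa B_\kappa\otimes X_{u,\kappa}$, where
\[
  X_{u,\kappa}\,\epsilon_z=\xi_{u,\kappa,z}\,\epsilon_{z+\wt(\kappa)}.
\]
For $\delta\in\Gamma$, let $V_\delta$ be spanned by the vectors
$\omega\otimes\epsilon_{\wt(\omega)+\delta}$ with $\omega\in\Omega$. Then
$V=\bigoplus_\delta V_\delta$, and $H_i\otimes U$ is the direct sum of its
intersections with the $V_\delta$. Each operator $B_\kappa\otimes X_{u,\kappa}$
preserves every $V_\delta$. So we may treat one $\delta$ at a time.

On $V_\delta$, the map has a matrix with rows indexed by $\omega'\in\Omega$ and
columns indexed by $(u,\omega)\in\{1,\dots,s\}\times S_i$. The entry is zero unless
$\omega'$ equals $\omega$ or arises from it by a move. In that case the pair
$(\omega,\omega')$ determines $\kappa$, and the entry is
\[
  \pm\,\xi_{u,\kappa,\wt(\omega)+\delta}.
\]
Because $\wt$ is injective on states, different nonzero entries involve different
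indeterminates. Lemma~\ref{lem:match} assigns to each row its own column with a
nonzero entry. The minor on these columns contains the product of those entries as
a monomial that cannot cancel. So the matrix has full row rank, and the map is onto
$V_\delta$.
\end{proof}

\subsection{Field size}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Let $\F$ have $q\ge n$ elements, and let $\K$ be its extension of degree $e$.
Regard the coordinates of $\Phi_1,\dots,\Phi_r$ in a basis of
$\mathcal E\otimes\End(U)$ as variables. The maps in Axiom~\ref{axi:checks} have
entries that are linear in these variables.

For an instance of (A1), take the checks to be the insertions of a basis of a
complement of $W_{\cK}$. The map is then bijective, so its determinant is a nonzero
polynomial, of degree $rD^3$. For an instance of (A2),
Proposition~\ref{pro:generic} shows that some minor of order $\dim(T_i/K_i)$ is a
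nonzero polynomial. By \eqref{eq:quotient}, its degree is at most $rD^3$.

There are at most $(2n+1)^m$ pairs of disjoint sets of nodes with total size at
most $m$. Each pair $(\cF,\cH)$ contributes at most $r$ polynomials, and we count
$\cK$ as the pair $(\varnothing,\cK)$. Since $q\ge n\ge3$, we have $2n+1\le q^2$.
The product of all the polynomials is therefore nonzero and has degree at most
\[
  (2n+1)^m\,r^2D^3<q^e=|\K|.
\]
Such a polynomial has a nonzero value at some point over $\K$. That point gives
checks satisfying Axiom~\ref{axi:checks}.

By Propositions~\ref{pro:download} and~\ref{pro:repair}, we get an $(n,k,D^3)$-MDS
code over $\K$ that is $(c,d)$-optimal for all scheduled pairs. Write each symbol
of $\K$ as $e$ symbols of $\F$. All maps are $\F$-linear, and $\alpha$ and $\beta$
are both multiplied by $e$.
\end{proof}

\section{Register Selection and Sub-Packetization}\label{sec:registers}

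\subsection{One register for each degree}

\begin{proof}[Proof of Theorem~\ref{thm:fewer}(b)]
Here $m=c+d$. For each $s$ with $d-k+1\le s\le d-k+c$, take the register
$(st,t,1)$ with $t=\lceil m/s\rceil$. It has $\theta(1)=1-1/s$. At step $i$, raise
$y$ from $0$ to $1$ in the register with $s=d-k+i$. The product in
\eqref{eq:schedule} telescopes, so this is a schedule. Since
$\binom{st}t\le(3s)^t$, Theorem~\ref{thm:primitive} gives the bound. If
$d\ge(1+\varepsilon)k$, then $m/s\le1+c+1/\varepsilon$ for each of the $c$ values
of $s$, which proves the last assertion.
\end{proof}

\subsection{Registers shared by all degrees}

A schedule must multiply the product in \eqref{eq:schedule} by exactly $1-1/s$ at a
step of degree $s$. We approximate this factor with \emph{coarse} registers, much
as in a binary expansion, and remove the error with one \emph{fine} register. The
fine register must clear every denominator that can occur, so the point is to keep
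their common multiple small.

Write $L_z=\lcm(1,\dots,z)$. We use two standard facts. Every binomial coefficient
$\binom uv$ with $0\le v\le u\le z$ divides $L_z$. Also $2^{z-1}\le L_z\le4^z$ (see
\cite{Nai82,Han72}).

Let $N=2^\lambda$ be the least power of two with $N\ge2m$. Then $8\le N<4m$. For
each \emph{level} $\ell=3,\dots,\lambda$, take four coarse registers
$(N,t_\ell,1)$ with $t_\ell=N/2^\ell$. Put
\[
  Y_\ell=\min(2^\ell,r),\qquad z_\ell=Y_\ell+t_\ell\le N,\qquad
  Q_\ell=\binom N{z_\ell}L_{z_\ell}^2.
\]
The fine register is $(N_0,1,J)$, where
\[
  J=L_r\prod_\ell Q_\ell^4,\qquad N_0=\frac{NJ}2\ge mJ.
\]

\begin{lem}\label{lem:divide}
If $0\le y\le Y_\ell$, then $\binom{N-y}{t_\ell}$ divides $Q_\ell$.
\end{lem}

\begin{proof}
Drop the subscript $\ell$. Counting triples of disjoint subsets of an $N$-set, of
sizes $y$, $t$ and $z-y-t$, gives
\[
  \binom Ny\binom{N-y}t\binom{N-y-t}{z-y-t}=\binom Nz\binom zy\binom{z-y}t.
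\]
The last two factors on the right each divide $L_z$.
\end{proof}

\begin{pro}\label{pro:greedy}
With these registers, every pair $(c,d)$ with $d>k$ and $c+d\le m$ has a schedule.
In this schedule, a coarse register of level $\ell$ is raised only at steps $i$
with $d-k+i\le2^\ell$.
\end{pro}

\begin{proof}
Suppose that steps $1,\dots,i-1$ have been defined, and put $s=d-k+i$. Consider a
coarse register of level $\ell$ with current value $y$, and put $x=2^{-\ell}$. We
have $y<r\le N/2$. Raising $y$ by one multiplies $\theta$ by
\begin{equation}\label{eq:factor}
  \frac{\theta(y+1)}{\theta(y)}=1-\frac{t_\ell}{N-y}\in[1-2x,\,1-x].
\end{equation}

Start with $\tau=1-1/s$, the factor that is still to be realized. Visit the coarse
registers once each, in order of increasing level. If the factor
\eqref{eq:factor} of a register is at least $\tau$, raise that register by one and
divide $\tau$ by the factor. Otherwise skip it. The number $\tau$ never decreases
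and never exceeds $1$.

A register of level $\ell$ is raised only if $1-2^{-\ell}\ge1-1/s$, that is, only
if $s\le2^\ell$. Different steps have different $s\le r$. So the value of this
register never exceeds $Y_\ell$.

We claim that $\tau\ge1-2^{1-\ell}$ once level $\ell$ has been visited. For
$\ell=2$ this says that $\tau\ge1/2$ at the start, which is true. Let $\ell\ge3$,
so that $x\le1/8$. If a register of level $\ell$ is skipped, then $\tau>1-2x$ by
\eqref{eq:factor}. If all four are raised, then by induction
$\tau\ge(1-4x)/(1-x)^4$. This is at least $1-2x$, because
\[
  (1-2x)(1-x)^4\le(1-2x)(1-4x+6x^2)\le1-6x+14x^2\le1-4x.
\]
The claim follows. After level $\lambda$ we have $1-2/N\le\tau\le1$.

The fine register has $\theta(y)=1-y/N_0$. If its current value is $y$, define its
new value $y'$ by $N_0-y'=\tau(N_0-y)$. Then the product in \eqref{eq:schedule} has
been multiplied by exactly $1-1/s$, so it now equals $(d-k)/s$. Also
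\[
  0\le y'-y\le\frac2N\,N_0=J.
\]
It remains to check that $y'$ is an integer. Solving \eqref{eq:schedule} for the
fine register gives
\[
  N_0-y'=\frac N2\cdot J\cdot\frac{d-k}s
  \prod_{a\text{ coarse}}\binom N{t_a}\Big/\binom{N-y_{a,i}}{t_a}.
\]
Now $s$ divides $L_r$. By Lemma~\ref{lem:divide}, the denominator of each coarse
register divides its own factor $Q_\ell$ of $J$. So the right side is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fewer}(a)]
If $d-k+1\ge\sigma$, then by Proposition~\ref{pro:greedy} the registers with
$2^\ell<\sigma$ are never raised. Discard them, and delete their factors from $J$.
They contribute $1$ to the last product above, so the proof of
Proposition~\ref{pro:greedy} still applies. In the sums below, $\ell$ runs over the
remaining levels.

Put $\gamma(z)=z\log_2(44N/z)$. Since $z\mapsto\log_2(44N/z)$ is decreasing, we have
$\gamma(z+z')\le\gamma(z)+\gamma(z')$. From $\binom Nz\le(2.75N/z)^z$ and
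$L_z\le4^z$ we get
\[
  \log_2\binom N{t_\ell}\le\gamma(t_\ell),\qquad
  \log_2Q_\ell\le\gamma(z_\ell)\le\gamma(t_\ell)+\gamma(Y_\ell).
\]
Therefore
\[
  \log_2D\le\log_2N+2r+8\sum_\ell\gamma(t_\ell)+4\sum_\ell\gamma(Y_\ell).
\]
The first sum is at most
\[
  N\sum_{2^\ell\ge\sigma}\frac{\ell+\log_244}{2^\ell}
  =O\Bigl(\frac N\sigma\log\sigma\Bigr),
\]
and this bound also absorbs $\log_2N$. In the second sum, the levels with
$2^\ell\le r$ contribute $O(r\log(2N/r))$ in total. There are at most
$1+\log_2(N/r)$ other levels, and each contributes $\gamma(r)=O(r\log(2N/r))$.
Since $N<4(k+r)$,
\[
  \log D=O\Bigl(\frac k\sigma\log\sigma+r\log^2\Bigl(2+\frac kr\Bigr)\Bigr).
\]
Theorem~\ref{thm:primitive} finishes the proof.
\end{proof}

\subsection{The optimal order}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:fewer}(a) with $\sigma=2$. It covers all pairs with $d>k$,
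and the MDS property covers $d=k$. As $\log^2(2+x)=O(1+x)$, we get
$\log\alpha=O(k+r)$.

For the converse, keep any $k+2$ nodes of an $r$-universal code. They form a
$(1,k+1)$-optimal code, so Theorem~\ref{thm:AG} gives
$\alpha\ge(4/3)^{(k-1)/2}$. Hence $k-1\le5\log_2\alpha$. Next, $(1,k+s-1)$-optimality
forces $s\mid\alpha$ for every $s\le r$. So $\alpha\ge L_r\ge2^{r-1}$, and
$r-1\le\log_2\alpha$. Add the two inequalities.
\end{proof}

\section{Discussion}

In the Atrahasis code, one exterior or symmetric power both selects the content of
a node and fixes the size of a help message. That is why it serves one degree. The
exchange code separates these two jobs. The front factor $W$ selects the node, the
registers determine the messages, and the checks tie them together without naming
any node. Registers can then be tensored freely, and Lemma~\ref{lem:align} holds
for all vectors $w_f$ at once.

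The length enters only through the condition $|\F|\ge n$. Over a smaller finite
field, including $\F_2$, one can pass to an extension with at least $n$ elements
and expand its symbols. This gives $r$-universal codes with
$\alpha=2^{O(k+r)}\log n$.

The result has limits. It determines the order of $\log\alpha$ but not the
constant. Our constant $C$ is large and has not been optimized, and the codes are
not meant for deployment at small parameters. The checks are shown to exist and are
not given by a formula, although the degree count in Section~\ref{sec:checks} shows
that random checks work with probability at least $2/3$ if $e$ is raised by one.
Helpers send linear combinations and may have to read more than $\beta$ symbols.
Finally, repair is centralized. We do not know whether a length-independent code
with $\alpha=2^{O(k+r)}$ can also be optimal for all pairs $(c,d)$ in the
cooperative model, where the traffic between the failing nodes is counted.

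\appendix

\section{A Further Property: Helpers That Lie}\label{app:errors}

The universal codes of \cite{YB17a} also tolerate erroneous helpers at the least
possible bandwidth. Exchange codes do the same, because their messages do not
depend on the helper set.

\begin{pro}
Suppose that $c$ nodes of a $(c,d)$-optimal code fail, and that $d+2\eta$ other
nodes send their messages of $c\alpha/(d-k+c)$ symbols each. If at most $\eta$
messages are wrong, the failing nodes can still be repaired.
\end{pro}

\begin{proof}
Take two files whose messages each differ from the received ones in at most $\eta$
places. Their messages agree at $d$ or more helpers. By
Definition~\ref{dfn:optimal}, the two files have the same contents on the failing
nodes.
\end{proof}

For the codes of Theorem~\ref{thm:main}, the number $\eta$ is limited only by
$c+d+2\eta\le n$. It has no effect on $\alpha$.

\end{document}
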